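\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Non-Renormalizable Theories Which Need No New Counterterms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a condition on one-loop anomalous dimensions under which the logarithmic divergences of a non-renormalizable theory, summed tower by tower, have finite limits. No operator is added to the bare action. The limit is unitary order by order, is scheme independent, and contains only as many constants as there are bare couplings. We prove the condition for all operators of the $O(N)$ Gross--Neveu model with an eight-fermion interaction, $N\ge9$, although ordinary perturbation theory in this model needs a new counterterm at every order. For the four-dimensional $O(N)$ model with a sextic interaction we determine exactly up to which order the mechanism works.
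\end{abstract}

\section{Introduction}

A non-renormalizable interaction normally brings new divergences, and so new free constants, at every order \cite{W}. It has long been suspected that in some theories this is a fault of the expansion, the true solution being finite but non-analytic in the couplings \cite{PS}.

Gegelia, Japaridze, Kiknadze and Turashvili \cite{G} built a method on this idea. They introduce no counterterms and trade the divergences for one extra expansion parameter. Finiteness is an assumption of their method, which cannot tell a consistent theory from an inconsistent one. They leave open whether the extra parameter can be calculated, so it has to be measured, and they do not examine unitarity.

Several other routes to finitely many parameters are known. They use the $1/N$ expansion \cite{RWP}, an interacting ultraviolet fixed point \cite{CL}, the factorization properties of $T\bar T$-like operators \cite{SZ}, or a chosen subtraction prescription \cite{K}.

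The closest to our work is Anselmi's infinite reduction of couplings \cite{A}, which extends Zimmermann's method \cite{Z}. There every higher coupling is \emph{required} to be a meromorphic function of a running dimensionless coupling. This fixes it uniquely, independently of the scheme, if an infinite list of invertibility conditions holds. Anselmi and Halat \cite{AH} recast the requirement as analyticity in the dimensional regulator and solved the leading-logarithm equations. Examples with finitely many couplings were given in \cite{A} for non-analytic potentials. We know of no running theory with polynomial interactions for which the conditions have been verified on all operators, with arbitrarily many fields and derivatives.

We obtain three results.
\begin{enumerate}
\item Under a one-loop gap condition, the bare theory \emph{converges} to the reduced theory as the cutoff is removed. Thus finiteness is proved rather than assumed, and the reduction is derived rather than imposed. The extra expansion parameter is a known ratio of couplings.
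\item The condition holds for every operator in an asymptotically free theory with finitely many fields, the Gross--Neveu model with an eight-fermion interaction. This theory has two free constants to all orders.
\item In the four-dimensional $O(N)$ model with a sextic coupling $\lambda$, the limit exists at order $\lambda^n$ for $n<(N+8)/6$ and fails at the next order. For sufficiently large finite $N$, any given Green function at a given order in the quartic coupling is finite to all orders in the dimension-six couplings.
\end{enumerate}
All statements concern perturbation theory resummed as in Sec.~2. They are not non-perturbative constructions, and they do not cover gravity.

Sec.~2 sets up the expansion and Sec.~3 proves the general theorem. Secs.~4 and 5 treat the two models. Sec.~6 contains the conclusions and explains why gravity is excluded.

\section{Renormalization procedure}

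Consider a massless theory in $D=2$ or $4$ dimensions with one dimensionless coupling $g$. Let the higher operators allowed by the symmetries have dimensions $D+2n$, $n\ge1$. We call $n$ the level and denote by $V_n$ the finite-dimensional space of couplings $c_n$ at that level.

We rely on the standard renormalization theorem \cite{W,BDF}. In a mass-independent scheme, physical quantities are finite functions of the renormalized couplings, and the renormalization group equations preserve the level. Power divergences are discarded, as they are in \cite{G,A}. With $t=\ln\mu$,
\begin{equation}
\frac{dg}{dt}=\beta(g)=bg^2+O(g^3),\qquad b\ne0 .
\end{equation}

Following \cite{A}, rescale the couplings as $c=g^wu$.
\begin{itemize}
\item In four dimensions take $w=(E-2)/2$ for a vertex with $E$ legs. An $\ell$-loop graph with $E$ external legs has $\sum_i(E_i-2)=E-2+2\ell$, so it contributes to $du/dt$ at order $g^\ell$.
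\item In two dimensions take $w=1$. Every term of $dc/dt$ is at least quadratic in the couplings, $g$ included.
\end{itemize}
In both cases $du/dt=O(g)$. Dividing by $\beta/g$ gives
\begin{equation}
g\frac{du_n}{dg}=\Gamma_n(g)\,u_n+S_n(g;u_1,\dots,u_{n-1}).\label{rg}
\end{equation}
Here $\Gamma_n(g)$ and $S_n$ are power series in $g$, $S_n$ is a polynomial of total level $n$, and $S_1=0$. We write $\Gamma_n=\Gamma_n(0)$. This matrix is determined at one loop.

Choose a splitting $V_1=F\oplus W$ invariant under $\Gamma_1$, and let $\pi$ be the projection onto $F$. The space $F$ contains the non-renormalizable interactions we wish to switch on. The \emph{bare theory} with cutoff $\Lambda$ is defined by its couplings at $\mu=\Lambda$:
\begin{equation}
g=g_0,\qquad u_n=v_n(\alpha_0),\qquad \alpha_0\in F .\label{bare}
\end{equation}
The $v_n$ are fixed homogeneous polynomials of degree $n$, with $\pi v_1(\alpha_0)=\alpha_0$. The case of interest is $v_n=0$ for $n\ge2$, which means that no counterterms are added.

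We renormalize only the parameters of the bare action. That is, we trade $g_0,\alpha_0$ for
\[
g=g(\mu),\qquad \alpha=\pi u_1(\mu).
\]
If $F$ corresponds to a single coupling $\lambda$, then $\alpha$ is the ratio $\lambda/g^w$ of renormalized couplings. The remaining couplings at the scale $\mu$ become $u_n=h_n(\alpha)$, with $h_n$ homogeneous of degree $n$. They contain all the remaining divergences, as powers of $L=\ln(\Lambda/\mu)$. Each power of $L$ comes with at least one power of $g$, so
\begin{equation}
h_n=\sum_{k\ge0}g^k\,h_{n,k}(\xi),\qquad \xi=bgL .\label{towers}
\end{equation}
We call the power series $h_{n,k}(\xi)$ the \emph{towers}. This is the same kind of regrouping as in \cite{G}, with $\xi$ in the role of coupling over $\epsilon$.

At each level and each order in $g$, a physical quantity is a polynomial in the $u_n$ with finite coefficients. It therefore suffices to study the towers (\ref{towers}).

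\section{Removing the cutoff without counterterms}

A simple example shows the mechanism. Let
\[
g\frac{d\alpha}{dg}=a\alpha,\qquad g\frac{du_2}{dg}=\gamma u_2+\alpha^2,\qquad \beta=bg^2,
\]
with $u_2=0$ at the cutoff. Then
\begin{equation}
u_2=\alpha^2\,\frac{1-(1-\xi)^{-(2a-\gamma)}}{2a-\gamma}=-\alpha^2\,(\xi+\dots).
\end{equation}
Every term of the series in $\xi$ diverges with $\Lambda$. Yet if $\gamma<2a$, the sum tends to $\alpha^2/(2a-\gamma)$. No constant had to be chosen to obtain this limit.

In general, let $a$ be the smallest real part of an eigenvalue of $\Gamma_1$ on $F$. The \emph{gap condition} consists of two requirements:
\begin{itemize}
\item[(A)] the eigenvalues of $\Gamma_1$ on $W$ have real part less than $a$;
\item[(B)] for $n\ge2$, the eigenvalues of $\Gamma_n$ have real part less than $na$.
\end{itemize}

\medskip\noindent{\bf Theorem 1.} {\it Suppose that (A) holds and that (B) holds at all levels up to $n$.

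(i) Every tower $h_{n,k}(\xi)$ converges for $|\xi|<1$ and continues analytically to $\mathbb C\setminus[1,\infty)$. As $|\xi|\to\infty$ it equals $f_{n,k}+O(|\xi|^{-\delta})$, for a finite $f_{n,k}$ and some $\delta>0$.

(ii) The limit $f_n=\sum_kg^kf_{n,k}$ does not depend on the bare data $v_m$. The relations $u_n=f_n(\alpha)$ are preserved by the renormalization group, and they are the only such relations given by power series in $g$.

(iii) A change of scheme only reparametrizes $g$ and $\alpha$.}

\medskip
For an asymptotically free theory $bg<0$, and $\Lambda\to\infty$ means $\xi\to-\infty$. For $bg>0$ the limit is reached by continuation around the Landau point $\xi=1$.

\medskip\noindent{\it Proof.} The projection $\pi$ commutes with $\Gamma_1$, and $\pi h_1(\alpha)=\alpha$. Hence $g\,d\alpha/dg=A\alpha$, where
\[
A=\pi\Gamma_1(g)h_1=A_0+O(g),\qquad A_0=\Gamma_1|_F .
\]
At fixed $g_0$, equation (\ref{rg}) becomes
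\begin{equation}
g\,\partial_gh_n(\alpha)+h_n'(\alpha)A\alpha-\Gamma_n(g)h_n(\alpha)=S_n\bigl(g;h(\alpha)\bigr).\label{heq}
\end{equation}
For $n=1$ the $F$-component of (\ref{heq}) is an identity. The only unknown is then the $W$-valued part of $h_1$, and below we keep only that part.

On homogeneous polynomial maps of degree $n$ define
\[
(D_nh)(\alpha)=h'(\alpha)A_0\alpha-\Gamma_nh(\alpha).
\]
Its eigenvalues are $a_{i_1}+\dots+a_{i_n}-\gamma$. Here the $a_i$ are eigenvalues of $A_0$, and $\gamma$ is an eigenvalue of $\Gamma_n$ (on $W$ if $n=1$). By (A) and (B), they all have positive real part.

Put $x=g_0/g$ and look for a solution $h_n=\sum_kg^kH_{n,k}(x)$. At order $g^k$, equation (\ref{heq}) reads
\begin{equation}
\Bigl(k+D_n-x\frac{d}{dx}\Bigr)H_{n,k}=R_{n,k}(H),\qquad H_{n,k}(1)=\delta_{k0}\,v_n .\label{Heq}
\end{equation}
The source $R_{n,k}$ is a polynomial with constant coefficients in \emph{earlier} functions $H_{m,j}$, namely those with $m<n$, $j\le k$, or with $m=n$, $j<k$.

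The matrix $k+D_n$ is invertible. So the differential equations (\ref{Heq}), without their initial conditions, have exactly one constant solution, given recursively by
\begin{equation}
f_{n,k}=(k+D_n)^{-1}R_{n,k}(f).\label{f}
\end{equation}
The difference $\Delta=H_{n,k}-f_{n,k}$ satisfies
\begin{equation}
\Delta(x)=x^{k+D_n}\Delta(1)+\int_x^1\Bigl(\frac xy\Bigr)^{k+D_n}\bigl[R_{n,k}(H(y))-R_{n,k}(f)\bigr]\frac{dy}{y}.\label{int}
\end{equation}

Let $\cal C$ be the class of finite sums of terms $x^\sigma\ln^jx$ with ${\rm Re}\,\sigma>0$. It is closed under products, and it contains the entries of $x^{k+D_n}$. Elementary integration shows that it is also closed under the integral in (\ref{int}). If all earlier differences lie in $\cal C$, so does the bracket in (\ref{int}), because each of its terms contains at least one such difference. By induction, $H_{n,k}-f_{n,k}\in\cal C$.

It remains to express $x$ through $\xi$. Write $bg^2/\beta=1+\sum_{k\ge1}r_kg^k$. Integrating $dt=dg/\beta$ from $\mu$ to $\Lambda$ gives
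\[
\frac1x=1-\xi+r_1g\ln x+\sum_{k\ge2}r_kg^k\,\frac{x^{k-1}-1}{k-1}.
\]
Iteration yields
\[
x=z\Bigl[1+\sum_{k\ge1}g^kp_k(z,\ln z)\Bigr],\qquad z=\frac1{1-\xi},
\]
with polynomials $p_k$. Substituting this into an element of $\cal C$ gives, at each order in $g$, an element of $\cal C$ in the variable $z$.

The result is analytic for $\xi\notin[1,\infty)$. Its Taylor series solves the initial value problem (\ref{rg}), (\ref{bare}), whose power series solution is unique, so it coincides with (\ref{towers}). Therefore $h_{n,k}-f_{n,k}$ is a finite sum of terms
\[
(1-\xi)^{-\sigma}\ln^j(1-\xi),\qquad {\rm Re}\,\sigma>0 .
\]
This proves (i).

The recursion (\ref{f}) does not contain the $v_m$, and it is exactly the condition that a power series in $g$ solve (\ref{heq}). This proves (ii).

A change of scheme has the form $g'=g+O(g^2)$, $u'=u+O(g)$. It is a power series in $g$ and preserves the level. So it maps the relations $u_n=f_n(\alpha)$ to invariant power series relations of the new scheme. These are unique by (ii), which proves (iii). $\square$

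\medskip
The limiting theory is the ordinary renormalized perturbation theory of a local Hermitian action with real couplings $c_n=g^wf_n(\alpha)$. It is therefore unitary and causal order by order.

Equation (\ref{f}) is the reduction equation of \cite{A}. The invertibility conditions there only ask that $k+D_n$ be non-singular. The stronger conditions (A) and (B) make the bare theory select this solution by itself. The difficulty is to verify (B) for infinitely many matrices of growing size, and we now turn to this.

\section{Application to the Gross--Neveu model}

Take $N$ Majorana fermions in two dimensions, with chiral components $\psi^i$, $\tilde\psi^i$ and $\psi^i(z)\psi^j(0)\sim\delta^{ij}/z$. Put
\[
s_i=i\psi^i\tilde\psi^i,\qquad O_r=\sum_{i_1<\dots<i_r}s_{i_1}\cdots s_{i_r}=\frac1{r!}\Bigl(\sum_is_i\Bigr)^r .
\]
The bare action is
\begin{equation}
S=S_{\rm free}-\int d^2x\,\bigl(g_0O_2+\lambda_0O_4\bigr),\qquad g_0>0 .\label{GN}
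\end{equation}
For $\lambda_0=0$ this is the Gross--Neveu model \cite{GN}. The eight-fermion coupling $\lambda_0$ has mass dimension $-2$. The symmetries are $O(N)$ and $\psi\to-\psi$. As infrared-safe physical quantities one may take the energy levels on a circle with antiperiodic fermions.

\medskip\noindent{\bf Theorem 2.} {\it Let $N\ge9$.

(a) For every $n\ge2$, ordinary perturbation theory has a divergence $\lambda^nL^{n-1}$ multiplying a non-zero operator of dimension $2n+2$.

(b) Nevertheless the gap condition holds at all levels, with $\alpha=\lambda/g$. All towers have finite limits as $\Lambda\to\infty$, and every physical quantity is a series in $g$ and $\lambda/g$ with calculable finite coefficients. Moreover $f_{n,0}\ne0$ for every $n$.}

\medskip\noindent{\it Proof.} We first compute the one-loop flow, then check the gap condition, and finally prove the non-vanishing statements.

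\medskip\noindent{\it The one-loop flow.} Let $\mathfrak g_n$ be the space of real even polynomials of weight $n+1$ in $\psi$ and its derivatives, modulo total derivatives. Let $[X,Y]$ be the coefficient of $1/z$ in $X(z)Y(0)$. This makes $\bigoplus_n\mathfrak g_n$ a graded Lie algebra.

Modulo total derivatives and field equations, the invariant scalar operators of dimension $2n+2$ are the $O(N)$-invariant elements of $\mathfrak g_n\otimes\mathfrak g_n$. The second factor is built from $\tilde\psi$. These elements form $V_n$. Define
\[
\{X\otimes X',\,Y\otimes Y'\}=[X,Y]\otimes[X',Y'] .
\]
The logarithmic divergence at second order comes from the $1/|z|^2$ term of the operator product \cite{C}. For $c=gO_2+\sum_nc_n$ this gives
\begin{equation}
\frac{dc}{dt}=-\pi\{c,c\}+O(c^3),\label{flow}
\end{equation}
where $\pi$ is here the number.

We have $O_2=\sum_{i<j}T_{ij}\otimes T_{ij}$, where the $T_{ij}=\psi^i\psi^j$ generate $O(N)$. On an invariant tensor, a generator acting on the second factor equals minus the same generator acting on the first. Hence $\{O_2,c_n\}=C\,c_n$, where $C=-\sum_{i<j}({\rm ad}\,T_{ij})^2$ is the Casimir operator of the first factor. This is the familiar form of such anomalous dimensions; compare \cite{RMLF}.

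On the representation of highest weight $(\nu_1,\dots,\nu_{\lfloor N/2\rfloor})$,
\[
C=\sum_i\nu_i(\nu_i+N-2i).
\]
For the adjoint representation $C=2(N-2)$, so $b=-2\pi(N-2)$. Equation (\ref{flow}) then gives
\begin{equation}
\Gamma_n=\frac{C}{N-2}-1,\qquad S_n(0;u)=\frac1{2(N-2)}\sum_{p+q=n}\{u_p,u_q\},\label{GNG}
\end{equation}
with $p,q\ge1$.

\medskip\noindent{\it The gap condition.} The space $\mathfrak g_1$ consists of three representations:
\begin{itemize}
\item $\psi^i\psi^j\psi^k\psi^l$, with $C=4(N-4)$;
\item the symmetric traceless part of $\psi^i\partial\psi^j$, with $C=2N$;
\item the trace $\psi^i\partial\psi^i$, with $C=0$.
\end{itemize}
Take $F=\mathbb R\,O_4$. Then
\begin{equation}
a=\frac{3N-14}{N-2},
\end{equation}
and (A) is the inequality $2N<4(N-4)$, which holds for $N\ge9$.

Now let $n\ge2$ and put $d=2n+2\ge6$. The Pauli principle limits the representations which can occur in $\mathfrak g_n$. Combine the fermions into complex pairs. An operator with charge $\nu_i$ under the $i$-th pair needs weight at least
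\[
\tfrac12+\tfrac32+\dots+\bigl(|\nu_i|-\tfrac12\bigr)=\tfrac12\nu_i^2
\]
from that pair. The total weight is $d/2$, and the $\nu_i$ are integers. Hence
\[
\sum_i|\nu_i|\le\sum_i\nu_i^2\le d .
\]
Write $N-2i=(9-2i)+(N-9)$, discard the negative values of $9-2i$, and apply the Cauchy--Schwarz inequality with $7^2+5^2+3^2+1^2=84$. This gives
\begin{equation}
C\le d+\sqrt{84\,d}+(N-9)\,d .\label{Cb}
\end{equation}
By (\ref{GNG}), condition (B) is
\begin{equation}
C<n(3N-14)+N-2=\frac{13d}{2}-6+(N-9)\Bigl(\frac{3d}2-2\Bigr).\label{Cn}
\end{equation}
For $d\ge6$ we have $\sqrt{84d}<11d/2-6$ and $d\le3d/2-2$. So (\ref{Cb}) implies (\ref{Cn}) at every level, and Theorem 1 applies.

\medskip\noindent{\it Non-vanishing.} At $g=0$, induction on the level shows that the most divergent part of $c_n(\mu)$ is $\lambda^n(\pi L)^{n-1}d_n$. A term of (\ref{flow}) with $r\ge3$ couplings contributes at most $L^{n-r+1}$, so
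\begin{equation}
(n-1)\,d_n=\sum_{p+q=n}\{d_p,d_q\},\qquad d_1=O_4 .\label{d}
\end{equation}
Similarly, writing the leading limit as $f_{n,0}\,\alpha^n$,
\begin{equation}
(na-\Gamma_n)f_{n,0}=\frac1{2(N-2)}\sum_{p+q=n}\{f_{p,0},f_{q,0}\},\qquad f_{1,0}=O_4 .\label{f0}
\end{equation}

Call a tensor $\sum_AX_A\otimes X_A$ \emph{positive}, and call the span of the $X_A$ its \emph{range}. Three facts hold.
\begin{itemize}
\item A sum of positive tensors is positive, and its range is the sum of their ranges.
\item The bracket of two positive tensors is $\sum_{A,B}[X_A,Y_B]\otimes[X_A,Y_B]$. It is positive, and its range is the commutator of the two ranges.
\item An invariant tensor is block diagonal with respect to $C$. The operator $(na-\Gamma_n)^{-1}$ multiplies each block by a positive number, so it preserves positivity and range.
\end{itemize}
Now $O_4=\sum_IX_I\otimes X_I$, where $X_I=\psi^i\psi^j\psi^k\psi^l$ and $I=\{i<j<k<l\}$. By induction, both $d_n$ and $f_{n,0}$ are positive with range $\mathfrak h_n$. Here $\mathfrak h_n$ is the level-$n$ part of the Lie algebra $\mathfrak h$ generated by the $X_I$.

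Suppose $\mathfrak h_n=0$ for some $n$. Since $\mathfrak h$ is generated at level one, it is then nilpotent. On the circle, the charges $Q_X=\int X\,d\sigma/2\pi$ satisfy $[Q_X,Q_Y]=Q_{[X,Y]}$. They preserve each finite-dimensional energy eigenspace of the free chiral fermions, and the $iQ_{X_I}$ are anti-Hermitian. A nilpotent Lie algebra of anti-Hermitian matrices is abelian, so all the $Q_{X_I}$ would commute. But
\[
[\psi^1\psi^2\psi^3\psi^4,\ \psi^4\psi^5\psi^6\psi^7]=\psi^1\psi^2\psi^3\psi^5\psi^6\psi^7,
\]
and the charge of this operator is not zero. Hence $\mathfrak h_n\ne0$ for all $n$. $\square$

\medskip
As an illustration we calculate the twelve-fermion coupling. The coefficient of $O_6$ in $\{O_4,O_4\}$ is $\binom63(N-6)$, and $O_6$ has $C=6(N-6)$. So $2a-\Gamma_2$ acts on it as $(N+6)/(N-2)$. Equation (\ref{f0}) gives
\begin{equation}
c_{O_6}=\frac{10\,(N-6)}{N+6}\,\frac{\lambda^2}{g}\,\bigl(1+O(g)\bigr).
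\end{equation}
In ordinary perturbation theory this coupling diverges and has to be measured. Here it is a prediction. Its pole at $g=0$ shows why an expansion in $g$ at fixed $\lambda$ had to produce divergences.

\section{Application to a four-dimensional scalar theory}

Consider the Euclidean $O(N)$ model with Lagrangian $\frac12(\partial\phi)^2+g(\phi^2)^2$, in a four-dimensional scheme. Now $V_n$ contains all invariant off-shell vertices of dimension $4+2n$, including those with two legs. The quantities studied are the one-particle irreducible Green functions at non-exceptional momenta. The model is asymptotically free for $g<0$ \cite{S}. For $g>0$ the limit is understood as explained after Theorem 1, and the final series is the same.

\medskip\noindent{\bf Theorem 3.} {\it (a) Add only $\lambda_0(\phi^2)^3$ to the bare action. All towers of order $\lambda^n$ have finite limits for $n<(N+8)/6$. For the first integer $n\ge(N+8)/6$, the leading tower of the $(2n+4)$-point function diverges.

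(b) Add both $(\partial\phi^2)^2$ and $(\phi^2)^3$ to the bare action, and let
\[
N>3(E+2j)+40 .
\]
Then the $E$-point function has a finite limit through relative order $g^j$, to all orders in the two dimension-six couplings.}

\medskip\noindent{\it Proof.} We begin with the potential, then bound the eigenvalues for all vertices, and then prove the two parts.

\medskip\noindent{\it The potential.} For $U=\sum_kU_k(\phi^2)^k$ with $U_2=g$, the one-loop equation $dU/dt={\rm tr}(U'')^2/32\pi^2$ gives
\begin{equation}
\frac{dU_m}{dt}=\frac1{8\pi^2}\sum_{k+l=m+2}kl\,\bigl[N-1+(2k-1)(2l-1)\bigr]U_kU_l .\label{pot}
\end{equation}
Hence $b=(N+8)/2\pi^2$, and the eigenvalue of $\Gamma$ on $(\phi^2)^k$ is
\begin{equation}
\gamma_k=\frac{k(N+6k-4)}{N+8}-(k-1)=1+\frac{6k(k-2)}{N+8}.\label{gk}
\end{equation}

\medskip\noindent{\it All vertices.} Tadpoles vanish, so a non-zero loop graph has at least two vertices with four or more legs. From $\sum_i(E_i-2)=E-2+2\ell$, every vertex of such a graph satisfies
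\begin{equation}
E_i\le E+2(\ell-1).\label{legs}
\end{equation}
In particular $\Gamma_n$ is block triangular in the number of legs.

We claim that on the block with $E=2k$ legs all eigenvalues are real and at most $\gamma_k$, whatever the number of derivatives. For on-shell operators, bounds of this kind are known \cite{KWP}. We give a proof which also covers off-shell vertices.

The diagonal block comes from the bubble joining two legs of the vertex to one quartic vertex. It equals
\begin{equation}
\frac1{N+8}\sum_{i<j}P_{ij}\,(2+K_{ij})-(k-1).\label{block}
\end{equation}
Here $K_{ij}\ge0$ is the flavour operator $\delta_{ab}\delta_{cd}$ on legs $i,j$. The operator $P_{ij}$ replaces $(p_i,p_j)$ by a pair of null momenta with the same sum and averages over their phase space. This average is the logarithmic divergence of the bubble. The normalization is fixed by (\ref{gk}).

We may study (\ref{block}) on all flavour-valued polynomials in the $p_i$ of a fixed degree, since the vertices form a subquotient of that space. Filter it by powers of the ideal $(p_1^2,\dots,p_E^2)$. Each graded piece is a direct sum of copies of the on-shell polynomials, one copy for each monomial in the $p_i^2$. On a given copy, $P_{ij}$ vanishes if the monomial contains $p_i^2$ or $p_j^2$. Otherwise it acts as the on-shell average.

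In spinor variables $p_i=\zeta_i\tilde\zeta_i$, the on-shell average is the Haar average over the group $U(2)$ which rotates $(\zeta_i,\zeta_j)$ and, conjugately, $(\tilde\zeta_i,\tilde\zeta_j)$ \cite{ZW}. This group is unitary for the Gaussian inner product on polynomials in the spinors. So $P_{ij}$ is an orthogonal projection commuting with $K_{ij}$. On each copy, therefore,
\[
0\le\sum_{i<j}P_{ij}(2+K_{ij})\le E(E-1)+\sum_{i<j}K_{ij}.
\]
The total flavour Casimir is $E(N-1)+2\sum_{i<j}(X_{ij}-K_{ij})$, where $X_{ij}\le1$ exchanges two flavours. It is non-negative, so $\sum_{i<j}K_{ij}\le k(N+2k-2)$. The right-hand side above is thus at most $k(N+6k-4)$, which proves the claim.

\medskip\noindent{\it Part (a).} Take $F=\mathbb R\,(\phi^2)^3$, so that $a=\gamma_3=(N+26)/(N+8)$. The other level-one eigenvalues are at most $\gamma_2=1$, which gives (A). At level $n$ we have $k\le n+2$, the numbers $\gamma_k$ increase with $k$, and
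\begin{equation}
\kappa_n\equiv na-\gamma_{n+2}=\frac{(n-1)(N+8-6n)}{N+8}.
\end{equation}
Thus (B) holds for $2\le n<(N+8)/6$, and Theorem 1 gives the first statement.

At one loop a pure potential generates only a potential. The leading towers are therefore governed by (\ref{pot}). Let $H_n(x)$ be the coefficient of $\alpha^n(\phi^2)^{n+2}$ in the rescaled potential. Then $H_1=1$, and for $n\ge2$
\[
H_n(x)=\int_x^1\Bigl(\frac xy\Bigr)^{\kappa_n}\sum_{p+q=n}\theta_{pq}H_p(y)H_q(y)\,\frac{dy}y,
\]
where
\[
\theta_{pq}=\frac{(p+2)(q+2)\bigl[N-1+(2p+3)(2q+3)\bigr]}{4(N+8)}>0 .
\]
As long as $\kappa_n>0$, each $H_n$ is positive on $(0,1)$ and has a positive limit at $x=0$. At the first $n\ge2$ with $\kappa_n\le0$ we have $(x/y)^{\kappa_n}\ge1$, while the sum tends to a positive constant as $y\to0$. Hence $H_n(x)\to\infty$ as $x\to0$. This proves (a).

\medskip\noindent{\it Part (b).} Level one contains four operators. On shell, $(\partial\phi^2)^2$ is proportional to $s\,\delta_{12}\delta_{34}+t\,\delta_{13}\delta_{24}+u\,\delta_{14}\delta_{23}$, with Mandelstam variables $s,t,u$. The average $P_{12}$ fixes $s$ and sends $t$ and $u$ to $-s/2$. The sum in (\ref{block}) then acts on this vertex as $2(N+2)$. On $\phi^2\,\phi\cdot\Box\phi$ only three pairs contribute, and the sum acts as $N+8$. On $\phi\cdot\Box^2\phi$ it vanishes. The spectrum of $\Gamma_1$ is therefore
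\[
0,\qquad0,\qquad\frac{N-4}{N+8},\qquad\frac{N+26}{N+8}.
\]

Let $F$ correspond to the last two eigenvalues. Then $a=(N-4)/(N+8)$, and (A) holds. The two bare operators project onto a basis of $F$, because $(\phi^2)^3\in F$ and $(\partial\phi^2)^2$ does not vanish on shell. So the bare data have the form (\ref{bare}).

Give the $E'$-leg component of $H_{n,k'}$ the weight $E'+2k'$. An $\ell$-loop graph enters (\ref{rg}) at order $g^{\ell-1}$. By (\ref{legs}), the equations (\ref{Heq}) for components of weight at most $E+2j$ involve only such components and components of level one. Again by (\ref{legs}), the $E$-point function through relative order $g^j$ needs no others. The induction in Theorem 1 can thus be restricted to these components, and it requires (B) only on the blocks with $2k\le E+2j$ legs.

Such a block occurs at levels $n\ge k-2$. It is therefore enough that
\[
N+8+6k(k-2)<n(N-4)\qquad\hbox{for all } n\ge\max(2,k-2).
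\]
For $k\le3$ this holds when $N>34$. For $k\ge4$ it reduces to $(k-3)N>6k^2-8k$, which follows from $N>6k+40$. Both are implied by the hypothesis. $\square$

\medskip
For example, in case (a) with $N>4$ the eight-field coupling is predicted to be
\begin{equation}
U_4=\frac{9\,(N+24)}{4\,(N-4)}\,\frac{\lambda^2}{g}\,\bigl(1+O(g)\bigr).
\end{equation}

\section{Conclusions}

The picture proposed in \cite{G} is realized, tower by tower, in the theories which satisfy the gap condition. Their divergences come from expanding a result which is singular at $g=0$. After summation, physical quantities are series with finite coefficients in $g$ and $\alpha$. In contrast to \cite{G}, finiteness is a theorem, $\alpha$ requires no additional measurement, and the answer is unitary order by order and scheme independent. The method also detects failure, as Theorem 3(a) shows.

The model (\ref{GN}) is a complete example. It needs infinitely many counterterms in the ordinary expansion and no new ones after summation. In particular, it satisfies all the invertibility conditions of \cite{A}. The reason is the Pauli principle, which keeps the one-loop anomalous dimensions at most linear in the operator dimension. In the scalar model they grow quadratically with the number of fields, and this produces the threshold $(N+8)/6$. We have not found a four-dimensional theory with finitely many fields for which the gap condition can be proved at all levels. Nor do we claim that the final series in $g$ and $\alpha$ converge.

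The mechanism does not reach gravity. The Einstein--Maxwell theory considered in \cite{G} has no running dimensionless coupling, so Theorem 1 does not apply to it. Adding massless matter with such a coupling does not help. Newton's constant $G$ acquires no anomalous dimension, so $\alpha=G/g$ has $a=-1$. Four-graviton contact operators occur at arbitrarily high levels and acquire no one-loop anomalous dimension from $g$. Their eigenvalue is $-1>na$, which violates (B). If gravity is finite in the sense of \cite{G}, it must be for a different reason.

\end{document}
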